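\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Mm}{\mathfrak M}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Dd}{\mbox{$\not\!\partial$}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{defi}[teor]{Definition}

\title[Cohomology of rank stable instantons]{The cohomology of rank stable
instantons on connected sums of projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

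\setlength{\parindent}{0em}
\setlength{\parskip}{1.5ex}

\begin{abstract}
We give a short proof of Santos's computation of the cohomology ring of the
rank stable moduli space of charge 2 instantons on a connected sum of copies of
$\CP^2$. We replace the moduli space by the homotopy quotient of an open set of
matrices with finitely many orbits. The argument is the same for every charge,
so it also proves his surjectivity conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_q$ be the connected sum of $q$ copies of $\CP^2$ and choose a point
$x_\infty\in X_q$. Write $\Mm_k^r(X_q)$ for the space of self-dual $SU(r)$
connections of charge $k\geq1$, modulo the gauge transformations that fix the
fiber at $x_\infty$. As in \cite{San03b}, the metric is one for which these
connections correspond to holomorphic bundles on the plane blown up at $q$
distinct points (see section \ref{s2}). Adding trivial summands and letting
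$r\to\infty$ gives the rank stable moduli space $\Mm_k^\infty(X_q)$. All
cohomology has integer coefficients.

Let $e_1,\ldots,e_q$ be an orthonormal basis of $H^2(X_q)$. For
$I\subset\{1,\ldots,q\}$ let $\Dd_I$ be the $Spin^c$ Dirac operator with
determinant class $\sum_{i\notin I}e_i-\sum_{i\in I}e_i$. Coupling it to the
instantons gives a $K$-theory class $\Ind\Dd_I$ of rank $k$ on the moduli space.

Kirwan \cite{Kir94} and Sanders \cite{Sand95} proved that
$\Mm_k^\infty(S^4)\simeq BU(k)$, and Bryan and Sanders \cite{BrSa97} treated
$\CP^2$. On $\CP^2$ the two coupled Dirac operators are onto, by the
Weitzenb\"ock formula, so their kernels are bundles with classifying maps
$f_+,f_-$. The first of the three results of Santos \cite{San03b} that we
reprove is

\begin{teor}\label{t1}
The map $f_+\times f_-:\Mm_k^\infty(\CP^2)\to BU(k)\times BU(k)$ is a homotopy
equivalence.
\end{teor}

Taubes \cite{Tau89} constructed gluing maps that raise the charge. He showed
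that the inclusions of the moduli spaces in the spaces of all connections modulo
based gauge become a homotopy equivalence as $k\to\infty$. In the rank stable
case the limit $\Mm_\infty^\infty(X_q)$ is a product of $q+1$ copies of $BU$.
The next statement is proved in \cite{San03b} for $k=1,2$ and conjectured there
for all $k$.

\begin{teor}\label{t2}
For all $k$ and $q$, the map $\Mm_k^\infty(X_q)\to\Mm_\infty^\infty(X_q)$ is
surjective in cohomology.
\end{teor}

The third result describes the ring in charge 2.

\begin{teor}\label{t3}
The ring $H^*(\Mm_2^\infty(X_q))$ has generators $C_n$ and $S_n^i$ of degree
$2n$, where $n=1,2$ and $1\leq i\leq q$. Its ideal of relations is generated by
\begin{align*}
&C_1S_1^iS_1^j+S_1^iS_2^j+S_2^iS_1^j,&&S_1^iS_1^jS_1^l,\\
&C_2S_1^iS_1^j-S_2^iS_2^j,&&S_1^iS_1^jS_2^l,
\end{align*}
where the upper indices in each expression are pairwise distinct.
\end{teor}

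We deduce these theorems from one presentation, valid in every charge. Let
$V,V_1,\ldots,V_q$ be copies of $\Cc^k$ and put
\[
G=Gl(V)\times\prod_iGl(V_i),\qquad R=H^*(BG),\qquad
V_I=V+\sum_{i\in I}(V_i-V).
\]
Thus $R$ is the polynomial ring on the Chern classes of $V,V_1,\ldots,V_q$, and
$V_I$ is a virtual representation of $G$ of rank $k$.

\begin{teor}\label{t4}
Let $J\subset R$ be the ideal generated by the classes $c_n(V_I)$, for all $I$
and all $n>k$. There is an isomorphism $R/J\cong H^*(\Mm_k^\infty(X_q))$ taking
$c(V_I)$ to $c(\Ind\Dd_I)$.
\end{teor}

The proof of theorems \ref{t2} and \ref{t3} in \cite{San03b} starts from the
additive cohomology in charge 2, obtained in \cite{San03a} from an open cover
and its spectral sequence. It then finds the products by restricting to
reducible instantons. The later paper \cite{San20} describes the moduli space by
a bar construction, again for $k\leq2$. We use neither these computations nor
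the known cases $q=0,1$. Our strategy is to show that $\Mm_k^\infty(X_q)$ is the
homotopy quotient by $G$ of
\[
D=\Bigl\{(d_1,\ldots,d_q)\in\bigoplus_i\Hom(V,V_i)\ \Big|\
\text{the sum }\sum_i\Ker d_i\text{ is direct}\Bigr\}.
\]
Since $D$ is open in a vector space and has finitely many orbits, its
equivariant cohomology is a quotient of $R$. The relations are the classes
supported on the complement of $D$.

The tools have a history. Our linear data extend those of Donaldson
\cite{Don84} for $q=0$ and King \cite{Kin89} for $q=1$. Buchdahl \cite{Buc04}
and Henni \cite{Hen14} give monads for all $q$, with a non-reductive symmetry
group. We get a reductive group by using a tilting bundle, a method developed
for framed sheaves by Maiorana \cite{Mai19}. The homotopy in section \ref{s3} is
a fiberwise form of the stabilization argument of
\cite{Sand95,BrSa97,BrSa00}. The use of Chow groups in section \ref{s4} follows
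the work of Franzen and Reineke on quiver moduli \cite{Fra15,FrRe18}.

Section \ref{s2} expresses the index classes holomorphically. Section \ref{s3}
replaces the moduli space by $D$, and section \ref{s4} computes the equivariant
cohomology of $D$. The four theorems are deduced in section \ref{s5}. The linear
data are derived in the appendix.

\section{The moduli space and the index bundles}\label{s2}

In this section we pass from connections to holomorphic bundles. Let
$\pi:S\to\CP^2$ be the blow-up at distinct points $p_1,\ldots,p_q\in\Cc^2$,
with exceptional curves $L_i$ and line at infinity $L_\infty$. Write
$\Oo(n)=\Oo(nL_\infty)$ and $L_I=\sum_{i\in I}L_i$. Collapsing $L_\infty$ to
$x_\infty$ gives an orientation reversing map $S\to X_q$. We choose it so that
$e_i$ pulls back to $-[L_i]$.

By the theorem of Buchdahl and Matuschke \cite{Buc93,Mat00}, pulling back a
connection and taking its $(0,1)$ part identifies $\Mm_k^r=\Mm_k^r(X_q)$ with
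the analytic moduli space \cite{Lub93} of \emph{framed bundles}. These are the
holomorphic bundles $\Ee$ on $S$ of rank $r$, with $c_1=0$ and $c_2=k$, together
with a trivialization of $\Ee|_{L_\infty}$.

\begin{lema}\label{van}
If a holomorphic bundle $F$ on $S$ restricts on $L_\infty$ to a sum of line
bundles of degrees $-1$ and $-2$, then $H^0(F)=H^2(F)=0$.
\end{lema}
\begin{proof}
By semicontinuity $F$ has no sections on the lines near $L_\infty$. These cover
an open set, so $H^0(F)=0$. The Serre dual $F^*\otimes K_S$ satisfies the same
hypothesis.
\end{proof}

Taking $F=\Ee^*\otimes\Ee(-1)$ shows that framed bundles have no automorphisms,
so there is a universal framed bundle. Next take $F=\Ee(L_I-2L_\infty)$. Since
$\chi(\Oo(L_I-2L_\infty))=0$, Riemann--Roch shows that the spaces
$H^1(\Ee(L_I-2L_\infty))$ form a bundle $\Vv_I$ of rank $k$ on $\Mm_k^r$. It is
unchanged by adding trivial summands to $\Ee$. Write $\Vv=\Vv_\emptyset$ and
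$\Vv_i=\Vv_{\{i\}}$.

\begin{prop}\label{index}
In the $K$-theory of any compact subset of $\Mm_k^r$,
\[
\Ind\Dd_I=\Vv_I=\Vv+\sum_{i\in I}(\Vv_i-\Vv).
\]
\end{prop}
\begin{proof}
The curves $L_i$ are disjoint, so $\Oo(L_I)-\Oo=\sum_{i\in I}(\Oo(L_i)-\Oo)$ in
$K(S)$. This gives the second equality.

For the first, compare $\Dd_I$ with the Dolbeault operator of
$\Oo(L_I-2L_\infty)$, whose coupled index is $-\Vv_I$. Both operators have index
zero before coupling, so we may replace the universal bundle $\mathbb E$ by
$\mathbb E-\Cc^r$. The framing makes this a class with compact support on the
open manifold $S\setminus L_\infty=X_q\setminus\{x_\infty\}$. By the families
index theorem \cite{AtSi71}, each index is the direct image of this class for
the corresponding $Spin^c$ structure on the open manifold. There both structures
have determinant class $\sum_{i\in I}[L_i]-\sum_{i\notin I}[L_i]$, and $H^2$ has
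no torsion. Hence they differ only by the orientation, which changes the sign of
the direct image.
\end{proof}

\section{The rank stable limit}\label{s3}

Here we show that $\Mm_k^\infty$ is homotopy equivalent to $D_G=EG\times_GD$.
Let $U=V\oplus V_1\oplus\cdots\oplus V_q$. For $d\in\bigoplus_i\Hom(V,V_i)$
define
\[
\Delta_d:V^q\to U,\qquad
\Delta_d(v_1,\ldots,v_q)=\Bigl(-\sum_iv_i,\ d_1v_1,\ldots,d_qv_q\Bigr).
\]
Then $d\in D$ exactly when $\Delta_d$ is injective.

We regard a point $p\in\Cc^2$ as the map $V\to\Cc^2\otimes V$,
$v\mapsto p\otimes v$. Let $Y$ be the space of triples $y=(d,B,a)$, where
$B:V\to\Cc^2\otimes V$ and $a_i:V_i\to\Cc^2\otimes V$ are linear maps with
\begin{equation}\label{eqY}
a_id_i=B-p_i\qquad(i=1,\ldots,q).
\end{equation}
We also think of $B$ as a pair $(B_1,B_2)$ of endomorphisms of $V$.

\begin{lema}\label{affine}
The projection $y\mapsto d$ makes $Y$ a bundle of affine spaces over $D$.
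\end{lema}
\begin{proof}
By \eqref{eqY}, $\Ker d_i$ lies in the joint eigenspace of $(B_1,B_2)$ for the
eigenvalue $p_i$. The $p_i$ are distinct, so $d\in D$. Now fix $d\in D$.
Equations \eqref{eqY} say that the map $(B,a_1,\ldots,a_q):U\to\Cc^2\otimes V$
sends $\Delta_d(v_1,\ldots,v_q)$ to $-\sum_ip_i\otimes v_i$. As $\Delta_d$ is
injective, they just prescribe this map on the subbundle $\Img\Delta_d$ of $U$.
\end{proof}

For $n=(n_1,n_2)\in\Cc^2\otimes V$ write $B\wedge n=B_1n_2-B_2n_1$. Given
$y\in Y$, let $\mu_y:U\to V$ be $B\wedge B=[B_1,B_2]$ on $V$ and
$(B-p_i)\wedge a_i$ on $V_i$. Since $(B-p_i)\wedge(B-p_i)=B\wedge B$, equations
\eqref{eqY} give $\mu_y\Delta_d=0$.

\begin{defi}
A configuration of rank $r$ consists of a point $y\in Y$ and linear maps
$b:\Cc^r\to V$ and $\gamma:U\to\Cc^r$ such that
\begin{equation}\label{eqC}
\gamma\Delta_d=0,\qquad b\gamma+\mu_y=0.
\end{equation}
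It is regular if $b$ is onto and $\Ker\gamma=\Img\Delta_d$.
\end{defi}

The following description of the moduli space is proved in the appendix.

\begin{teor}\label{adhm}
Let $P^r\to\Mm_k^r$ be the principal $G$-bundle of frames of
$\Vv,\Vv_1,\ldots,\Vv_q$. Then $P^r$ is equivariantly homeomorphic to an open
set of configurations of rank $r$ which contains all the regular ones. Adding a
trivial summand corresponds to extending $b$ and $\gamma$ by zero.
\end{teor}

The maps $\Mm_k^r\to\Mm_k^{r+1}$ are closed analytic embeddings. So
$\Mm_k^\infty$ has the homotopy type of a CW complex, and homotopy groups commute
with the limit. The main result of this section is

\begin{teor}\label{model}
There is a homotopy equivalence $\Mm_k^\infty\simeq D_G$ under which $\Vv$ and
$\Vv_i$ are the bundles associated with the representations $V$ and $V_i$.
\end{teor}
\begin{proof}
Let $\rho:P^r\to Y$ be the map that forgets $b$ and $\gamma$. It is equivariant
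and compatible with increasing $r$. In view of lemma \ref{affine}, it suffices
to show that $\rho:P^\infty\to Y$ is a weak equivalence, and then to take
homotopy quotients.

Identify $U\oplus V$ with $\Cc^m$. Let $\Pi_d:U\to U$ be the orthogonal
projection with kernel $\Img\Delta_d$, which is continuous in $d\in D$. Set
\[
b_y=\begin{pmatrix}-\mu_y&1\end{pmatrix}:U\oplus V\to V,\qquad
\gamma_y=\begin{pmatrix}\Pi_d\\0\end{pmatrix}:U\to U\oplus V.
\]
Since $\mu_y\Pi_d=\mu_y$, the triple $(y,b_y,\gamma_y)$ is a regular
configuration. For $(y,b,\gamma)\in P^r$ and $0\leq t\leq1$ consider
\[
\left(y,\ \begin{pmatrix}\sqrt{1-t}\,b&\sqrt t\,b_y\end{pmatrix},\
\begin{pmatrix}\sqrt{1-t}\,\gamma\\ \sqrt t\,\gamma_y\end{pmatrix}\right).
\]
This satisfies \eqref{eqC} and is regular for $t>0$. It is therefore a homotopy
from the inclusion $P^r\to P^{r+m}$ to a map $\sigma\rho$, where
$\sigma:Y\to P^{r+m}$ is a section of $\rho$.

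As $Y$ is path connected, so is $P^\infty$. The section shows that $\rho$ is
onto on homotopy groups. The homotopy shows that a sphere in $P^r$ whose image
in $Y$ is null-homotopic is itself null-homotopic in $P^{r+m}$.
\end{proof}

\section{Orbits}\label{s4}

We now compute $H_G^*(D)=H^*(D_G)$ by means of equivariant Chow groups
\cite{EdGr98}. These are the ordinary Chow groups of finite dimensional
approximations to the homotopy quotient. In particular the excision sequence,
homotopy invariance, the projective bundle formula and the cycle map of
\cite{Ful98} apply to them. For a product of general linear groups, the cycle
map identifies the equivariant Chow ring of a point with the cohomology of the
classifying space.

\begin{prop}\label{cycle}
The cycle map $A_G^*(D)\to H_G^*(D)$ is an isomorphism, and $H_G^*(D)$ is a free
abelian group concentrated in even degrees.
\end{prop}
\begin{proof}
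The kernels of the $d_i$ are independent, so their dimensions determine the
orbit of $d\in D$. Hence there are finitely many orbits. The stabilizer of $d$
is the group of units of the finite dimensional algebra of endomorphisms of the
diagram $(d_i:V\to V_i)_i$. It is therefore the semidirect product of a
unipotent group and a product of general linear groups. The unipotent factor
affects neither Chow groups nor cohomology, so the statement holds for each
orbit.

We add the orbits one at a time. Let $\Omega\subset D$ be open and invariant,
and let $O$ be an orbit which is closed in $\Omega$, of codimension $e$. Assume
the statement for $\Omega'=\Omega\setminus O$. The Gysin sequence shows that
$\Omega$ has no odd equivariant cohomology, and we get a diagram with exact rows
\[
\xymatrix@C=1.5em@R=1.5em{
&A_G^{n-e}(O)\ar[r]\ar[d]^{\cong}&A_G^n(\Omega)\ar[r]\ar[d]&
A_G^n(\Omega')\ar[r]\ar[d]^{\cong}&0\\
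0\ar[r]&H_G^{2n-2e}(O)\ar[r]&H_G^{2n}(\Omega)\ar[r]&H_G^{2n}(\Omega')\ar[r]&0.}
\]
The statement for $\Omega$ follows.
\end{proof}

\begin{prop}\label{chow}
$A_G^*(D)=R/J$.
\end{prop}
\begin{proof}
Let $M=\bigoplus_i\Hom(V,V_i)$ and $Z=M\setminus D$. By excision, $A_G^*(D)$ is
the quotient of $A_G^*(M)=R$ by the image of $A_*^G(Z)$. We must show that this
image is $J$. For $|I|\leq1$ the classes $c_n(V_I)$ with $n>k$ are zero, and for
$q\leq1$ the set $Z$ is empty. So let $q\geq2$, and for $|I|\geq2$ put
\begin{align*}
\Sigma_I&=\Bigl\{v\in V^q\ \Big|\ \sum_iv_i=0,\ v_i=0\text{ for }i\notin I\Bigr\}
\cong V^{|I|-1},\\
Z_I&=\bigl\{(d,[v])\in M\times\Pp(\Sigma_I)\ \big|\ d_iv_i=0\text{ for }i\in I\bigr\}.
\end{align*}
Write $\tilde Z=Z_{\{1,\ldots,q\}}$, and let $h=c_1(\Oo(1))$ be the hyperplane
class.

The projection $\tilde Z\to Z$ is proper, and its fiber over any point, closed
or not, is a nonempty projective space. The same holds on the approximations to
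the homotopy quotients. So every subvariety of the target is the birational
image of a subvariety of the source, and $A_*^G(\tilde Z)\to A_*^G(Z)$ is onto.

Let $Z_I^\circ\subset Z_I$ be the open set where $v_i\neq0$ for all $i\in I$.
These sets stratify $\tilde Z$. Each is a vector bundle over an open subset of
$\Pp(\Sigma_I)$, so the classes $h^m\cap[Z_I^\circ]$ generate $A_*^G(Z_I^\circ)$
over $R$. Now $Z_I$ is the zero scheme of a section of
$\Oo(1)\otimes\bigoplus_{i\in I}V_i$ on $M\times\Pp(\Sigma_I)$, and this section
is transverse to zero along $Z_I^\circ$. Its localized top Chern class
$z_I\in A_*^G(Z_I)$ \cite[\S14.1]{Ful98} therefore restricts to $[Z_I^\circ]$.
By excision and induction over the strata, the classes $h^m\cap z_I$, $m\geq0$,
generate $A_*^G(\tilde Z)$ over $R$.

It remains to push these classes forward to $M$. The direct image of
$h^{\dim\Sigma_I-1+n}$ is the Segre class $c_n(-\Sigma_I)$, and
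$\dim\Sigma_I=k|I|-k$. Hence $h^m\cap z_I$ has image
\[
\int_{\Pp(\Sigma_I)}\sum_jh^{m+k|I|-j}\,c_j\Bigl(\bigoplus_{i\in I}V_i\Bigr)
=c_{k+1+m}\Bigl(\bigoplus_{i\in I}V_i-\Sigma_I\Bigr)=c_{k+1+m}(V_I).
\]
These are the generators of $J$.
\end{proof}

\section{Applications}\label{s5}

We can now prove the theorems of the introduction.

\begin{proof}[Proof of theorem \ref{t4}]
Theorem \ref{model} and propositions \ref{cycle} and \ref{chow} give
$H^*(\Mm_k^\infty)\cong R/J$, with $c(V)$ and $c(V_i)$ corresponding to $c(\Vv)$
and $c(\Vv_i)$. The space $D_G$ has finite type and torsion free cohomology, so
its cohomology classes are detected on compact subsets. Proposition \ref{index}
now identifies $c(V_I)$ with $c(\Ind\Dd_I)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t1}]
For $q=1$ the set $D$ is a vector space, so
$\Mm_k^\infty\simeq BG\simeq BU(k)\times BU(k)$. By theorem \ref{t4}, the map
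$f_+\times f_-$ is an isomorphism in cohomology. Both spaces are simply
connected and of finite type, so it is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of theorem \ref{t2}]
By Taubes's theorem, the map is equivalent to the inclusion of $\Mm_k^\infty$ in
the rank stable space of all charge $k$ connections modulo based gauge. The
classes $\Ind\Dd_I$ are defined on that larger space. Their Chern classes
generate $H^*(\Mm_k^\infty)$ by theorem \ref{t4}.
\end{proof}

\begin{proof}[Proof of theorem \ref{t3}]
Let $k=2$, and grade $R$ by half the cohomological degree. Put
\[
C=c(V)=1+C_1+C_2,\qquad \sigma_i=c(V_i)/C-1=S_1^i+S_2^i+S_3^i+\cdots.
\]
The element $C\sigma_i=c(V_i)-C$ has no terms of degree above 2, so
\begin{equation}\label{rec}
C\sigma_i=S_1^i+(S_2^i+C_1S_1^i),\qquad
S_n^i=-C_1S_{n-1}^i-C_2S_{n-2}^i\quad(n\geq3).
\end{equation}
In particular $R=\Zz[C_1,C_2,S_1^i,S_2^i]$. Let $F^I=C\prod_{i\in I}\sigma_i$.
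Then $c(V_I)=\sum_{I'\subset I}F^{I'}$. By induction on $|I|$, the ideal $J$ is
generated by the terms of degree above 2 of the series $F^I$. There are no such
terms for $|I|\leq1$.

For $I=\{i,j\}$, multiplying $C\sigma_i$ by $\sigma_j$ and using \eqref{rec}
gives
\[
F^I_2=S_1^iS_1^j,\quad
F^I_3=C_1S_1^iS_1^j+S_1^iS_2^j+S_2^iS_1^j,\quad
F^I_4=S_2^iS_2^j-C_2S_1^iS_1^j.
\]
The product $CF^I=(C\sigma_i)(C\sigma_j)$ has no terms of degree above 4. So
$F^I_n=-C_1F^I_{n-1}-C_2F^I_{n-2}$ for $n\geq5$, and $F_3^I,F_4^I$ generate all
the relations coming from $I$.

Modulo these relations, $F^{\{i,j,l\}}\equiv S_1^iS_1^j\sigma_l$. By
\eqref{rec}, the terms of this series generate the same ideal as
$S_1^iS_1^jS_1^l$ and $S_1^iS_1^jS_2^l$. For $|I|>3$ the series $F^I$ is a
multiple of some $F^{\{i,j,l\}}$ and gives nothing new.
\end{proof}

\appendix

\section{Monads}

This appendix proves theorem \ref{adhm}. We use the tilting theorem of Baer and
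Bondal \cite{Bae88,Bon89}, which reads as follows. If a vector bundle $\Tt$
generates $D^b(S)$ and $\Ext^n(\Tt,\Tt)=0$ for $n>0$, then $R\Hom(\Tt,-)$ is an
equivalence from $D^b(S)$ to the bounded derived category of finite dimensional
right $\End(\Tt)$-modules.

Let $T$ be the pullback of the tangent bundle of $\CP^2$. A vector
$u=(p,z)\in\Cc^2\oplus\Cc$ is a section of $T(-1)$, and $\det T(-1)=\Oo(1)$. So
$u$ gives maps
\[
u:\Oo(1)\to T,\qquad u\wedge{}:T\to\Oo(2).
\]
We write $p_i$ also for the vector $(p_i,1)$. Let $s_i$ be a section of
$\Oo(L_i)$ cutting out $L_i$, and put $Q_i=\Oo(2L_\infty-L_i)$. The section
$p_i/s_i$ vanishes nowhere, so there is an exact sequence
\begin{equation}\label{eqT}
0\to\Oo(L_\infty+L_i)\xrightarrow{p_i/s_i}T\xrightarrow{\ t_i\ }Q_i\to0,
\qquad s_it_i=p_i\wedge{}.
\end{equation}

\begin{lema}\label{tilt}
The bundle $\Tt=\Oo(1)\oplus T\oplus\bigoplus_iQ_i\oplus\Oo(2)$ satisfies the
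hypotheses of the tilting theorem. The maps between its summands are generated
by $u$ and $u\wedge{}$, which are linear in $u$, together with $s_i$ and $t_i$.
The relations are
\[
u\wedge u=0,\qquad s_it_i=p_i\wedge{},\qquad t_ip_i=0.
\]
\end{lema}
\begin{proof}
On $\CP^2$ the bundles $\Oo(1),T,\Oo(2)$ form a full strong exceptional
sequence, with generators $u,u\wedge{}$ and relations $u\wedge u=0$
\cite{Bei78}. Pullback preserves the $\Ext$ groups. The category $D^b(S)$ is
generated by pullbacks and the sheaves $\Oo_{L_i}=\Oo(2)/Q_i$ \cite{Orl92}, so
it is generated by $\Tt$.

Recall that $R\pi_*\Oo(L_i)=\Oo$ and that $R\pi_*\Oo(-L_i)$ is the ideal of
$p_i$. For $F=\Oo(1),T,\Oo(2)$, evaluation at $p_i$ maps $\Hom(F,\Oo(2))$ onto
the fiber of $F^*(2)$. So $\Ext^*(F,Q_i)$ is the kernel of this map, in degree
0. It is $\{t_iu\}\cong\Cc^3/\Cc p_i$, $\Cc t_i$ and $0$ in the three cases. For
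every summand $F\neq Q_i$ we have $\Ext^*(Q_i,F)=\Ext^*(\Oo(2),F)$, which is
$\Cc s_i$ for $F=\Oo(2)$ and zero otherwise. Finally $\Ext^*(Q_i,Q_i)=\Cc$. The
stated generators and relations give exactly these spaces of maps.
\end{proof}

A right $\End(\Tt)$-module is thus a collection of vector spaces and maps
\[
V\xrightarrow{\alpha(u)}N\xrightarrow{\beta(u)}V',\qquad
V\xrightarrow{\ d_i\ }V_i\xrightarrow{\ \alpha_i\ }N,
\]
with $\alpha,\beta$ linear in $u$, such that
\begin{equation}\label{eqM}
\beta(u)\alpha(u)=0,\qquad \alpha_id_i=\alpha(p_i),\qquad\beta(p_i)\alpha_i=0.
\end{equation}
Each module is $R\Hom(\Tt,\Ee)[1]$ for an object $\Ee\in D^b(S)$, unique up to
isomorphism. The spaces $V,V_i,N,V'$ are the groups $\Ext^1(-,\Ee)$ of
$\Oo(2),Q_i,T,\Oo(1)$. By adjunction and Beilinson's theorem \cite{Bei78},
$R\pi_*\Ee$ is the complex
\begin{equation}\label{monad}
V\otimes\Oo(-1)\xrightarrow{\ \alpha\ }N\otimes\Oo
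\xrightarrow{\ \beta\ }V'\otimes\Oo(1)
\end{equation}
in degrees $-1,0,1$. So \eqref{monad} represents $\Ee$ away from the curves
$L_i$.

We now prove theorem \ref{adhm}, in three steps.

\begin{proof}
\emph{Step 1: framed bundles give configurations.}
Let $\Ee$ be a framed bundle. By lemma \ref{van}, $R\Hom(\Tt,\Ee)[1]$ is a
module. The spaces $V,V_i$ are the fibers of $\Vv,\Vv_i$, and Riemann--Roch
gives $\dim V'=k$ and $\dim N=2k+r$.

We put \eqref{monad} in Donaldson's normal form \cite{Don84}. Let $u_1,u_2$ be
the standard basis of the plane $z=0$. The map
$\beta(u_1)\alpha(u_2)=-\beta(u_2)\alpha(u_1)$ is multiplication by an equation
of $L_\infty$, from $H^1(\Ee(-2))$ to $H^1(\Ee(-1))$. It is invertible because
$\Ee(-1)|_{L_\infty}$ has no cohomology, and we use it to identify $V'$ with
$V$. The maps $-\alpha(u_1),-\alpha(u_2)$ then split $N$ as
$(\Cc^2\otimes V)\oplus W$, where $W=\Ker\beta(u_1)\cap\Ker\beta(u_2)$. The
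terms of degree at most one in $z$ of $\beta(u)\alpha(u)=0$ now give
\begin{equation}\label{normal}
\alpha(p,z)=\begin{pmatrix}zB-p\\z\gamma_0\end{pmatrix},\qquad
\beta(p,z)=\begin{pmatrix}(zB-p)\wedge{}&zb\end{pmatrix},\qquad
\alpha_i=\begin{pmatrix}a_i\\\gamma_i\end{pmatrix}
\end{equation}
for unique maps $B,b,a_i$ and $\gamma=(\gamma_0,\ldots,\gamma_q):U\to W$. On
$L_\infty$ the complex \eqref{monad} is the sum of $W\otimes\Oo$ and an exact
Koszul complex. So the framing is an isomorphism $W\cong\Cc^r$. In terms of
\eqref{normal}, the relations \eqref{eqM} are precisely \eqref{eqY} and
\eqref{eqC}. Hence a point of $P^r$ gives a configuration.

\emph{Step 2: the inverse construction.}
A configuration defines a module by \eqref{normal}, and so an object $\Ee$ with
a trivialization on $L_\infty$. The dimensions of the module determine the class
of $\Ee$ in $K(S)$, so $\Ee$ has rank $r$, $c_1=0$ and $c_2=k$. By the tilting
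theorem, this construction and step 1 are inverse bijections between $P^r$ and
the set of configurations for which $\Ee$ is a vector bundle.

Both constructions work in families (compare \cite[\S3.1]{Mai19}). For step 1
this is cohomology and base change. The inverse functor is the derived tensor
product with $\Tt$. As the quiver has no oriented cycles, it is computed by a
finite bar complex of vector bundles, whose differentials depend algebraically
on the module. Such a complex defines a vector bundle on the open set where its
fibers are exact outside degree 0. Since $S$ is compact, our set of
configurations is open, and the bijection is a homeomorphism. The functors are
additive, and $\Oo$ corresponds to $V=V_i=0$, $W=\Cc$. This gives the assertion
about trivial summands.

\emph{Step 3: regular configurations give vector bundles.}
We must show that the derived fiber of $\Ee$ at each $x\in S$ is concentrated in
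degree 0. On $L_\infty$ we have seen this. Since $b$ is onto, so is $\beta(p,1)$
for every $p$. Suppose that $\alpha(p,1)v=0$, where $p$ is none of the $p_j$.
Then $Bv=p\otimes v$ and $\gamma_0v=0$. By regularity $v\in\Img\Delta_d$, that
is, $v\in\sum_j\Ker d_j$. This sum lies in the sum of the eigenspaces for the
$p_j$, so $v=0$. By \eqref{monad}, this settles the points outside the $L_i$.

Let $x\in L_i$ be the point given by a direction $\xi\in\Cc^2\setminus\{0\}$,
and write $\xi$ also for the vector $(\xi,0)$. Then $x$ is the transverse
intersection of the curves $s_i=0$ and $t_i\xi=0$. Consider the complex
\[
\Oo(1)\xrightarrow{\ (t_i\xi,\ p_i)\ }Q_i\oplus T
\xrightarrow{\ \left(\begin{smallmatrix}s_i&\xi\wedge\\0&t_i\end{smallmatrix}\right)\ }
\Oo(2)\oplus Q_i.
\]
By \eqref{eqT}, it contains the Koszul complex of these two equations, with
acyclic quotient $Q_i\to Q_i$. So it is a resolution of $\Oo_x$. The derived
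fiber of $\Ee$ at $x$ is $R\Hom(\Oo_x,\Ee)[2]$, and is therefore
\[
V\oplus V_i
\xrightarrow{\ \left(\begin{smallmatrix}d_i&0\\\alpha(\xi)&\alpha_i\end{smallmatrix}\right)\ }
V_i\oplus N\xrightarrow{\ (\beta(\xi)\alpha_i\ \ \beta(p_i))\ }V
\]
in degrees $-1,0,1$. The second map is onto because $\beta(p_i)$ is. If $(v,w)$
is in the kernel of the first, then $d_iv=0$, $a_iw=\xi\otimes v$ and
$\gamma_iw=0$. By regularity $w=\Delta_d(v_1,\ldots,v_q)$, which means that
$w=d_iv_i$, $\sum_jv_j=0$, and $d_jv_j=0$ for $j\neq i$. Hence
\[
\xi\otimes v=a_id_iv_i=(B-p_i)v_i=\sum_{j\neq i}(p_i-p_j)\otimes v_j.
\]
The kernels of the $d_j$ are independent, so $v=0$ and $v_j=0$ for $j\neq i$. It
follows that $v_i=0$ and $w=0$.
\end{proof}

\end{document}
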